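# Theory of linear image formation in transmission near-field optical microscopy of a thick photonic crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light that crosses a thick photonic crystal is scattered many times, so transmission near-field images of these crystals have been analyzed by numerical simulation. We present an analytic theory for a two-dimensional crystal with small dielectric contrast $\delta$ and arbitrary thickness $L$. The theory is fully vectorial and allows discontinuous index profiles. For an aperture in contact with the sample and a nonreflecting exit face, we prove that the image is a linear filter of the dielectric profile, with an error $O(\delta(\delta+1/L)^{1/2})$. The bound holds however large $\delta L$ is, and its $\delta^{3/2}$ thick-sample limit cannot be improved. We obtain the transfer function in closed form for a small tip. It has no zeros, so a single image gives each Fourier component of the profile. At small numerical aperture it reduces to the Lindhard function of a two-dimensional electron gas. We apply the theory to nanochannel glass arrays. With no adjustable parameter, it reproduces the published simulated intensity ratios to about 4% and identifies the rings in the images as Friedel oscillations.

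## I. INTRODUCTION

Near-field scanning optical microscopy (NSOM) maps a sample with light from an aperture much smaller than the wavelength $\lambda$. In transmission, this light crosses the sample and is gathered by an objective with numerical aperture $NA$. To use the image as a measurement, one must be able to convert it into a property of the sample. This is hardest for thick samples, where multiple scattering is strong even if the index contrast is weak.

Bryant *et al.* [1] modeled the complete imaging process for a nanochannel glass (NCG) array, a two-dimensional (2D) photonic crystal that had been imaged by McDaniel *et al.* [2]. They computed the modes in a finite plane-wave basis and simulated line scans. The simulations reproduced the observed contrast and a ring structure that appears at high $NA$. They did not give a formula relating the image to the index profile, an error estimate, or a way to recover the profile. Simulation has remained the usual tool for near-field imaging of photonic crystals [3,4].

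Analytic results are available in other regimes. Near-field transfer functions and inversion formulas have been derived from the Born expansion [5–7], which requires weak total scattering. NSOM images have been related to the local density of photonic states when light is collected over very wide angles [8]. In ray optics, the power launched into a fiber within a fixed cone is linear in the local dielectric constant. This is the basis of near-field and refracted near-field index profiling [9,10]. In electron microscopy, multiply scattered Bloch waves are known to form simple images for suitable detectors [11]. Recently, Chen and Hu [12] proved that a 2D periodic index is uniquely determined by scalar near-field data, including phase, for all pairs of source and receiver points.

In this paper we derive the image of a thick, weakly modulated crystal from the Maxwell equations, with an error bound that is uniform in thickness. For a small tip and small $NA$ the result is simple. Let $v_{\bf G}$ and $I_{\bf G}$ be the Fourier components of the dielectric constant and of the image at reciprocal lattice vector ${\bf G}\ne0$, and let $\bar I$ be the mean intensity. Then

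$$
\frac{I_{\bf G}}{\bar I}\simeq\frac{v_{\bf G}}{NA^2}\,F\!\left(\frac{G\lambda}{4\pi NA}\right),\qquad
F(t)=\begin{cases}1,&t\le1,\\ 1-\sqrt{1-t^{-2}},&t>1.\end{cases}
\tag{1}
$$

$F$ is the static 2D Lindhard function found by Stern [13]. The limit $G\to0$ is the ray law of Refs. [9,10]. What is new, to our knowledge, is the vector transfer function at all spatial frequencies and the proof that it remains valid far beyond the range of the Born approximation.

We summarize the findings to be explained in Sec. II. In Sec. III we define the model and derive the imaging law and its error bound. In Sec. IV we evaluate the transfer function, compare with the NCG results, invert the image, and show that the bound is sharp. Section V contains the conclusions.

## II. EXPERIMENTAL RESULTS

The NCG of Refs. [1,2] is a triangular lattice of glass rods with lattice constant $1.07\ \mu$m, rod radius $r_c=0.37\ \mu$m, and thickness $250\ \mu$m. At $\lambda=488$ (670) nm the matrix index is 1.678 (1.657), and the rod index is higher by 0.011 (0.019). The step in dielectric constant, $\Delta\epsilon=0.037$ (0.063), is small. However, the phase difference accumulated between the two glasses is about 35 (45) rad, so the Born approximation cannot be used.

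Four findings from the experiments and simulations concern us. First, the image contrast is about 50% at $NA\approx0.3$ and falls as $NA$ increases. Second, the bright spots become rings at high $NA$, and do so sooner at the shorter wavelength. Third, the images depend little on polarization or on the radius of a small tip. Fourth, the simulated images of thick samples depend little on thickness.

## III. THEORY

We measure lengths in units of $\lambda/2\pi$, so the objective collects transverse wavevectors $|{\bf k}|<\kappa$, with $\kappa=NA$. The crystal occupies $0<z<L$, with $L\ge1$. Its dielectric constant is real, independent of $z$, and periodic in $\boldsymbol\rho=(x,y)$:

$$
\epsilon=\bar\epsilon+v(\boldsymbol\rho),\qquad v=\sum_{{\bf G}\ne0}v_{\bf G}e^{i{\bf G}\cdot\boldsymbol\rho},\qquad |v|\le\delta .
\tag{2}
$$

We assume no smoothness of $v$. We write $n=\sqrt{\bar\epsilon}$ and take $\kappa\le\kappa_{max}<n$.

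The symbols $C$, $c$, and $C_0$ denote positive constants. They, and the constants in $O(\cdot)$, may depend on the lattice, $\bar\epsilon$, $\kappa_{max}$, the tip, and the mode cutoff defined below. They do not depend on $v$, $\delta$, or $L$, or on $\kappa$ unless we say so. We take $\delta$ smaller than a fixed constant of the same kind.

### A. Tip field

We model the tip as an aperture in a conducting screen that touches the entrance face. The tangential electric field at $z=0$ is prescribed. With the tip at ${\bf R}$, its Fourier transform is

$$
e_{\bf R}({\bf k})=\hat e({\bf k})\,e^{-i{\bf k}\cdot{\bf R}} .
\tag{3}
$$

We require only that $\hat e$ and its gradient be bounded. This is true for any integrable field confined to the aperture, including the Bethe-Bouwkamp field [14]. For a point tip, $\hat e$ is a constant vector, and the source is an in-plane magnetic dipole.

The model has two other ingredients. The exit face does not reflect, so no light travels back toward the tip. Evanescent and grazing modes do not reach the exit face.

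In Ref. [1] the tip stood 10 nm from the sample, and multiple reflections were suppressed by a uniform damping. Our boundary conditions are therefore not identical to theirs. A uniform damping would multiply our image by a constant.

### B. Optical modes of the crystal

Define $e=(E_x,E_y)$, $h=(B_y,-B_x)$, and $\Psi=(e,h)$. After $E_z$ and $B_z$ are eliminated, the Maxwell equations are

$$
-i\partial_z\Psi={\cal M}\Psi=(Mh,Ne),\qquad
M=1+\nabla\epsilon^{-1}\nabla\cdot,\qquad N=\epsilon-{\rm curl}^\dagger{\rm curl}.
\tag{4}
$$

Here all derivatives are transverse and ${\rm curl}\,e=\partial_xE_y-\partial_yE_x$. Let $J$ exchange $e$ and $h$. Apart from a constant factor that we drop, the flux along $z$ is $\frac12\langle\Psi,J\Psi\rangle$. The operator $J{\cal M}$ is Hermitian.

We fix ${\bf q}$ in the Brillouin zone and work with square-summable amplitudes on the wavevectors ${\bf k}={\bf q}+{\bf G}$. The basis is not truncated. For $v=0$,

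$$
M_0=1-\frac{{\bf k}{\bf k}^T}{\bar\epsilon},\qquad N_0=\beta_k^2+{\bf k}{\bf k}^T,\qquad M_0N_0=\beta_k^2\equiv\bar\epsilon-k^2 .
\tag{5}
$$

A forward plane wave has propagation constant $\beta_k$ and $h=Y_{\bf k}e$, where $Y_{\bf k}=N_0/\beta_k$.

Only a bounded number of the $\beta_k$ are real. By compactness, we can divide the zone into finitely many polygons and choose on each a constant $\beta_*$, with $0<\beta_*<(\bar\epsilon-\kappa_{max}^2)^{1/2}$, that stays a fixed distance from every $\beta_k$. Let $\Gamma$ be the circle in the complex $\beta$ plane whose diameter joins $\beta_*$ and $n+1$. The modes that reach the exit face are those inside $\Gamma$. We call these modes, and the wavevectors with $\beta_k>\beta_*$, *retained*. The cutoff $\beta_*$ can be chosen as small as we wish. It affects only the constants in our estimates.

To treat discontinuous profiles, we write the perturbation as

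$$
J({\cal M}-{\cal M}_0)=T^\dagger UT,\qquad
T\Psi=(e,\,-{\bf k}\cdot h/\bar\epsilon),\qquad
U={\rm diag}(v,\,v,\,\bar\epsilon v/\epsilon).
\tag{6}
$$

$U$ is bounded and equals $v+O(\delta^2)$. The resolvent ${\cal G}=(\beta-{\cal M})^{-1}$ is

$$
{\cal G}={\cal G}_0+{\cal G}_0JT^\dagger U\sum_{j\ge0}(T{\cal G}_0JT^\dagger U)^j\,T{\cal G}_0,\qquad
{\cal G}_0J=\frac{\beta J+{\rm diag}(M_0,N_0)}{\beta^2-\beta_k^2}.
\tag{7}
$$

Because $N_0{\bf k}=\bar\epsilon{\bf k}$, every entry of ${\cal G}_0$, $T{\cal G}_0$, ${\cal G}_0JT^\dagger$, and $T{\cal G}_0JT^\dagger$ is a polynomial in ${\bf k}$ of degree at most two, divided by $\beta^2-\beta_k^2$. On $\Gamma$ we have $|\beta^2-\beta_k^2|\ge c(1+k^2)$. These operators and their ${\bf q}$ derivatives are therefore bounded. For small $\delta$, the series and its ${\bf q}$ derivative converge uniformly.

We now use the standard perturbation theory of spectral projectors [15]. The projector on the retained modes is

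$$
\Pi=\frac1{2\pi i}\oint_\Gamma{\cal G}\,d\beta=\Pi_0+\Pi_1+O(\delta^2),
$$

with $\Pi_1$ linear in $v$. It has the same finite rank as $\Pi_0$ and satisfies $\Pi^\dagger J=J\Pi$. The identity $\Pi^2=\Pi$ gives $\Pi_0\Pi_1\Pi_0=0$.

Let $\Phi_0$ be the matrix whose columns are the retained plane waves, with block $(Y_{\bf k}^{-1/2},Y_{\bf k}^{1/2})$ at each ${\bf k}$. For any such matrix, write $\Phi^\sharp=\frac12\Phi^\dagger J$. Then $\Phi_0^\sharp\Phi_0=1$. A flux-normalized basis for the retained modes of the crystal is

$$
\Phi=\Pi\Phi_0(\Phi_0^\sharp\Pi\Phi_0)^{-1/2}=\Phi_0+\Pi_1\Phi_0+O(\delta^2),
\tag{8}
$$

with $\Phi^\sharp\Phi=1$ and $\Phi\Phi^\sharp=\Pi$. In this basis, propagation is governed by the finite Hermitian matrix

$$
A=\Phi^\sharp{\cal M}\Phi=A_0+V,\qquad \|V\|+\|\partial_{\bf q}V\|\le C\delta .
\tag{9}
$$

$A_0$ is diagonal, with each retained $\beta_k$ appearing twice. The bound on $V$ follows from ${\cal M}\Pi=(2\pi i)^{-1}\oint_\Gamma\beta{\cal G}\,d\beta$. The same formula shows that $V$ is linear in $v$ up to $O(\delta^2)$.

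### C. Field transmission

Each retained mode $(e_m,h_m)$ has a backward partner $(e_m,-h_m)$. By flux orthogonality, their amplitudes in a field $(e,h)$ are $\frac12(\langle h_m,e\rangle\pm\langle e_m,h\rangle)$. The backward mode is absent, so the forward amplitude is $\langle h_m,e\rangle$. The field at the exit face is then $\Phi e^{iAL}\Phi_h^\dagger e_{\bf R}$, where $\Phi_h$ is the $h$ part of $\Phi$.

Let $\theta_k$ equal 1 for $k<\kappa$ and 0 otherwise. As in Ref. [1], the signal is the flux carried by the Fourier components with $\theta_k=1$:

$$
I({\bf R})=\int d^2q\,\langle e_{\bf R},Ke_{\bf R}\rangle,\qquad
K=\Phi_h\,e^{-iAL}\,\Phi^\sharp\theta\Phi\,e^{iAL}\,\Phi_h^\dagger .
\tag{10}
$$

Equation (10) is exact within the model. Let $Q=\Phi_0^\sharp\theta\Phi_0$, the diagonal projector on the collected plane waves. Since $\Phi_0^\sharp\theta=Q\Phi_0^\sharp$ and $\Phi_0^\sharp\Pi_1\Phi_0=0$, Eq. (8) gives

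$$
\Phi^\sharp\theta\Phi=Q+O(\delta^2).
\tag{11}
$$

### D. Image formation

We cannot expand $e^{iAL}$ in $V$, because $\delta L$ is large. Instead we use the fact that $Q$ is close to a conserved quantity.

Let $d({\bf q})$ be the smallest value of $|k'^2-k^2|$ over pairs of distinct retained wavevectors. Let $\Delta({\bf q})\ge d$ be the smallest value over pairs with one member collected and the other not. Differences of $\beta_k$ and differences of $k^2$ are comparable for retained waves. Define

$$
X_{{\bf k}'{\bf k}}=\frac{\theta_{k'}-\theta_k}{\beta_{k'}-\beta_k}\,V_{{\bf k}'{\bf k}},
\tag{12}
$$

with $X_{{\bf k}'{\bf k}}=0$ when $\theta_{k'}=\theta_k$. Then $\|X\|\le C\delta/\Delta$. If no pair straddles the cutoff, $Q$ is 0 or 1, $X=0$, and we omit all terms containing $1/\Delta$.

Suppose first that $\Delta\ge C_0\delta$, with $C_0$ large. The gap between the collected and uncollected levels then survives the perturbation. Let $P$ be the spectral projector of $A$ on the levels above this gap. Expanding the resolvent of $A$ on a contour of length $O(\Delta)$, at distance $c\Delta$ from the levels, gives

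$$
P=Q+X+O(\delta^2/\Delta^2).
$$

Degeneracies on the same side of the gap do not affect this estimate. $P$ commutes with $A$, so

$$
e^{-iAL}Qe^{iAL}=Q+X-e^{-iAL}Xe^{iAL}+O\!\left(\frac\delta\Delta\min\Big(1,\frac\delta\Delta\Big)\right)
\tag{13}
$$

for every $L$. If $\Delta<C_0\delta$, Eq. (13) still holds, because every term is $O(\delta/\Delta)$.

Define

$$
\tau=\delta+\frac1L,\qquad {\cal E}({\bf q})=\delta^2+\frac\delta\Delta\min\Big(1,\frac\tau d\Big).
\tag{14}
$$

Since $\Delta\le\bar\epsilon$, terms of order $\delta^2/\Delta$ are $O({\cal E})$. Equations (8), (10), (11), and (13) then give

$$
K=K_0+K_1-K_{osc}+O({\cal E}),\qquad
K_{osc}=\Phi_{0h}\,e^{-iAL}Xe^{iAL}\,\Phi_{0h}^\dagger .
\tag{15}
$$

Here $K_0$ and $K_1$ are the terms of order zero and one in $v$ of $\Phi_h(Q+X)\Phi_h^\dagger$.

These two terms can be found without calculating $\Phi$. They are also the first two Taylor terms of $\Phi_hP\Phi_h^\dagger$. That operator is twice the $hh$ block of $(2\pi i)^{-1}\oint{\cal G}J\,d\beta$, taken around the collected levels. From Eq. (7), the first-order $hh$ block of ${\cal G}J$ is

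$$
v_{{\bf k}'-{\bf k}}\,\frac{\beta^2+{\bf k}'{\bf k}^T}{(\beta^2-\beta_{k'}^2)(\beta^2-\beta_k^2)} .
$$

Taking residues, we find that $K_0$ is diagonal with blocks $\theta_kY_{\bf k}$, and that $K_1({\bf k}',{\bf k})=v_{{\bf k}'-{\bf k}}Z({\bf k}',{\bf k})$, where

$$
Z({\bf k}',{\bf k})=\frac1{k'^2-k^2}\left[\theta_k\frac{\beta_k^2+{\bf k}'{\bf k}^T}{\beta_k}-\theta_{k'}\frac{\beta_{k'}^2+{\bf k}'{\bf k}^T}{\beta_{k'}}\right].
\tag{16}
$$

An error in $K$ produces a comparable error in the image. For any square-summable vector $w$, the quantity $\langle e_{\bf R},w\rangle$ is a Fourier series in ${\bf R}$ with root mean square at most $\|w\|\sup|\hat e|$. The remainder in Eq. (15) has bounded rank. By the Schwarz inequality, its contribution to the image has mean absolute value at most $C\int{\cal E}\,d^2q$ over a unit cell.

### E. Significance of $NA$ and $k$-space cutoffs

The crystal strongly mixes two plane waves only near a Bragg line, where they have nearly the same $|{\bf k}|$. A centered circular aperture collects both waves or neither, except near isolated points on its rim. This is why $\int{\cal E}\,d^2q$ is small.

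Let $S_{\bf G}$ be the set of collected ${\bf k}$ for which ${\bf k}'={\bf k}+{\bf G}$ is retained but not collected. Only finitely many $S_{\bf G}$ are nonempty. Choose axes along and across ${\bf G}$, and write ${\bf k}=(\xi-G/2,\eta)$. Then $k'^2-k^2=2G\xi$. The conditions $k<\kappa\le k'$ give $|\xi^2+\eta^2-\sigma|\le G\xi$, where $\sigma=\kappa^2-G^2/4$. Thus on $S_{\bf G}$,

$$
0<\xi\le C,\qquad |\eta^2-\sigma|\le C\xi .
\tag{17}
$$

The slice of $S_{\bf G}$ at fixed $\xi$ therefore has length $m(\xi)\le C\xi^{1/2}$, uniformly in $\kappa$. If $\sigma\ne0$, it also has length $m(\xi)\le C\xi$, with a constant that depends on $\sigma$.

We bound $1/\Delta$ by a sum of terms $C/\xi$, one for each straddling pair. Also, $d$ is at least a constant times the distance from ${\bf k}$ to the nearest of finitely many Bragg lines $|{\bf k}+{\bf G}'|=|{\bf k}+{\bf G}''|$. It is therefore enough to estimate, for one such line,

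$$
\int_{S_{\bf G}}\frac{d\xi\,d\eta}{\xi}\,\min\Big(1,\frac{C\tau}{\rm distance\ to\ the\ line}\Big).
$$

Write $\Lambda=\ln(2+1/\tau)$. There are two cases.

If the line is $\xi=\xi_0$, the integral is at most $\int m(\xi)\,\xi^{-1}\min(1,C\tau/|\xi-\xi_0|)\,d\xi$. With $m\le C\xi^{1/2}$ this is $O(\tau^{1/2})$, the worst case being $\xi_0=0$. With $m\le C\xi$ it is $O(\tau\Lambda)$.

For any other line, the integral over $\eta$ is at most $C\min(\xi^{1/2},\tau\Lambda)$. Splitting the $\xi$ integral at $\xi=\tau^2$ gives $O(\tau\Lambda^2)$, which is also $O(\tau^{1/2})$.

Combining the two cases,

$$
\int{\cal E}\,d^2q\le C\delta\tau^{1/2}.
\tag{18}
$$

If $2\kappa$ is not the length of a reciprocal lattice vector, the bound improves to $C\delta\tau\Lambda^2$, with $C$ depending on $\kappa$.

### F. Dependence on sample thickness

It remains to show that $K_{osc}$ contributes little at a single, fixed thickness. Where $d\le C_0\tau$, we have $K_{osc}=O(\delta/\Delta)=O({\cal E})$. We need only consider $d>C_0\tau$.

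In this region each polarization doublet is isolated from all other levels. Let $P_{\bf k}$ be its spectral projector and $Q_{\bf k}$ the unperturbed projector, which is constant in our basis. A contour of radius $cd$ gives

$$
\|P_{\bf k}-Q_{\bf k}\|\le C\delta/d,\qquad \|\partial_{\bf q}P_{\bf k}\|\le C\delta/d^2 .
$$

The isometry $u_{\bf k}=P_{\bf k}Q_{\bf k}(Q_{\bf k}P_{\bf k}Q_{\bf k})^{-1/2}$ obeys the same bounds. Define the Hermitian $2\times2$ matrix $b_{\bf k}=u_{\bf k}^\dagger(A-\beta_k)u_{\bf k}$, which is $O(\delta)$. Its derivative is

$$
\partial b_{\bf k}=u_{\bf k}^\dagger[\partial(A-\beta_k)]u_{\bf k}+(\partial u_{\bf k}^\dagger)u_{\bf k}b_{\bf k}+b_{\bf k}u_{\bf k}^\dagger\partial u_{\bf k}.
$$

Because $\partial(A_0-\beta_k)$ vanishes on the range of $Q_{\bf k}$,

$$
\|\partial_{\bf q}b_{\bf k}\|\le C(\delta+\delta^2/d^2)\le C\delta/d .
\tag{19}
$$

We have exactly $e^{iAL}=\sum_{\bf k}u_{\bf k}e^{i(\beta_k+b_{\bf k})L}u_{\bf k}^\dagger$. Replacing each $u_{\bf k}$ by $Q_{\bf k}$ changes $K_{osc}$ by $O(\delta^2/\Delta d)=O({\cal E})$. We keep the phases $b_{\bf k}L$, which can be large. What is left in the image is a finite sum of terms $e^{i{\bf G}\cdot{\bf R}}$ and their complex conjugates, with coefficients

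$$
\int_{S_{\bf G},\,d>C_0\tau}d\xi\,d\eta\;f\,e^{i(\beta_k-\beta_{k'})L},\qquad
f=\hat e({\bf k}')^\dagger Y_{{\bf k}'}^{1/2}e^{-ib_{{\bf k}'}L}X_{{\bf k}'{\bf k}}e^{ib_{\bf k}L}Y_{\bf k}^{1/2}\hat e({\bf k}).
\tag{20}
$$

The phase has no stationary point. The second derivative of $\beta_k$ along any direction is at most $-1/n$, so $\partial_\xi(\beta_k-\beta_{k'})\ge G/n$. The second derivative of the phase difference is bounded, since both waves are retained. From Eqs. (9), (12), and (19),

$$
|f|\le \frac{C\delta}{\xi},\qquad |\partial_\xi f|\le\frac{C\delta}{\xi^2}+\frac{CL\delta^2}{\xi d}.
$$

The domain is bounded by two circles and a bounded number of straight lines, including the polygon edges. At fixed $\eta$ it consists of a bounded number of intervals. We integrate by parts in $\xi$ on each interval, which supplies a factor $1/L$.

The term $L\delta^2/\xi d$ then contributes at most $C\int{\cal E}\,d^2q$. For the other terms, including the endpoint terms, Eq. (17) and $2G\xi\ge d$ give $\xi\ge c\max(\tau,|\eta^2-\sigma|)$. They contribute at most

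$$
\frac{C\delta}{L}\int\frac{d\eta}{\max(\tau,|\eta^2-\sigma|)}\le\frac{C\delta}{L\,\tau^{1/2}}\le C\delta\tau^{1/2}.
\tag{21}
$$

For fixed $\sigma\ne0$ the integral is $O(\Lambda)$, and the contribution is $O(\delta\tau\Lambda)$.

### G. Imaging law

Equations (15), (16), (18), and (21) prove our main result. Define

$$
I_0=\int_{k<\kappa}d^2k\;\hat e({\bf k})^\dagger Y_{\bf k}\,\hat e({\bf k}),\qquad
\chi({\bf G})=\int d^2k\;\hat e({\bf k}+{\bf G})^\dagger Z({\bf k}+{\bf G},{\bf k})\,\hat e({\bf k}).
\tag{22}
$$

The integral for $\chi$ converges absolutely, by Eq. (17). *For every profile obeying Eq. (2) with $\delta$ sufficiently small, every $L\ge1$, and every $\kappa\le\kappa_{max}$,*

$$
\boxed{\;\Big\langle\,\Big|I({\bf R})-I_0-\sum_{{\bf G}\ne0}\chi({\bf G})\,v_{\bf G}\,e^{i{\bf G}\cdot{\bf R}}\Big|\,\Big\rangle_{\rm cell}\le C\,\delta\Big(\delta+\frac1L\Big)^{1/2}.\;}
\tag{23}
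$$

*If $2\kappa$ is not the length of a reciprocal lattice vector, the right side can be replaced by $C\delta\tau\ln^2(2+1/\tau)$, with $C$ depending on $\kappa$.*

The same bounds hold for each Fourier component of the image. Neither $I_0$ nor $\chi$ depends on $L$, which accounts for the fourth finding of Sec. II without any average over thickness. Equation (23) is uniform in $\kappa$, so it extends by superposition to annular apertures and to any radial pupil weight of bounded variation.

## IV. RESULTS

### A. Transfer function for a small tip

Let $\hat e$ be a constant unit vector, and take ${\bf G}$ along $x$. The off-diagonal elements of $Z$ integrate to zero by reflection in $k_y$. Hence

$$
\chi=\chi_\parallel|\hat e_x|^2+\chi_\perp|\hat e_y|^2 .
$$

The substitution ${\bf k}\to-{\bf k}-{\bf G}$ shows that the two terms of Eq. (16), taken as principal values, contribute equally. Put $s=k^2$, $p=G^2/4$, and $D=k'^2-k^2=G^2+2Gk_x$. Then

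$$
k_xk'_x=\frac{D^2}{4G^2}-p,\qquad k_y^2=s-p+\frac D2-\frac{D^2}{4G^2}.
$$

The angular average of $D$ is $G^2$. The principal-value angular average of $1/D$ is $g=[4\sqrt{p(p-s)}]^{-1}$ for $s<p$, and $g=0$ for $s>p$. Therefore

$$
\chi_\perp=2\pi\int_0^{\kappa^2}\frac{(\bar\epsilon-p)g+\frac14}{\sqrt{\bar\epsilon-s}}\,ds,\qquad
\chi_\parallel=2\pi\int_0^{\kappa^2}\frac{(\bar\epsilon-s-p)g+\frac14}{\sqrt{\bar\epsilon-s}}\,ds .
\tag{24}
$$

The integrals are elementary in the variable $\sqrt{p-s}$. Define

$$
\beta_\kappa=\sqrt{\bar\epsilon-\kappa^2},\qquad t=\sqrt{\max(p-\kappa^2,0)},\qquad \gamma=\sqrt{\bar\epsilon-p+t^2},\qquad \ell=\ln\frac{n+G/2}{\gamma+t}.
$$

We find

$$
\begin{aligned}
\chi_\perp&=\pi\Big[n-\beta_\kappa+\frac{2(\bar\epsilon-p)\ell}{G}\Big],\\
\chi_\parallel&=\pi\Big[\frac{3n}2-\beta_\kappa+\frac{(\bar\epsilon-3p)\ell-t\gamma}{G}\Big],\\
I_0&=\pi\Big[\bar\epsilon(n-\beta_\kappa)+\frac{n^3-\beta_\kappa^3}{3}\Big].
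\end{aligned}
\tag{25}
$$

As a check, both components tend to $\pi(2n-\beta_\kappa)$ as $G\to0$. This equals $\partial I_0/\partial\bar\epsilon$ at fixed $\beta_\kappa$, the response expected for a slowly varying profile.

For $s<p$ we have $(p-s)g\le\frac14\le pg$. Both numerators in Eq. (24) then lie between $(\bar\epsilon-2s)g$ and $\bar\epsilon g$. For $s>p$ they equal $\frac14$. Also, $\int_0^{\kappa^2}g\,ds=\frac12F(G/2\kappa)$. For $\kappa^2<\bar\epsilon/2$, a condition met by any dry objective when $\bar\epsilon>2$, it follows that

$$
\chi\ge\frac{\pi(\bar\epsilon-2\kappa^2)}{n}F\Big(\frac G{2\kappa}\Big)>0,\qquad
\frac{\chi}{I_0}=\frac{F(G/2\kappa)}{\kappa^2}\Big[1+O\Big(\frac{\kappa^2}{\bar\epsilon}\Big)\Big],
\tag{26}
$$

uniformly in $G$ and polarization. The second relation is Eq. (1).

### B. Line scans

For the NCG, $v_{\bf G}=2\phi\,\Delta\epsilon\,J_1(Gr_c)/(Gr_c)$, where $\phi=0.434$ is the filling fraction. Equation (1) becomes

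$$
\frac{I({\bf R})}{\bar I}\simeq1+\frac{\Delta\epsilon}{NA^2}\,{\cal S}({\bf R}),\qquad
{\cal S}({\bf R})=\sum_{{\bf G}\ne0}\frac{v_{\bf G}}{\Delta\epsilon}F\Big(\frac G{2\kappa}\Big)e^{i{\bf G}\cdot{\bf R}} .
\tag{27}
$$

The prefactor explains the large contrast at low $NA$. At $NA=0.3$, a step of 0.037 in dielectric constant is magnified to 0.41.

We evaluate Eq. (27) by hand for the seven shells with $G<4G_1$, where $G_1$ is the shortest reciprocal lattice vector. This is comparable to the basis used in Ref. [1]. The shells have $G^2/G_1^2=1,3,4,7,9,12,13$ and multiplicities $6,6,6,12,6,6,12$. Their values of $v_{\bf G}/\Delta\epsilon$ are $0.171$, $-0.037$, $-0.057$, $-0.015$, $0.016$, $0.027$, and $0.023$. Table I gives the results.

**TABLE I.** Values of ${\cal S}$ at a rod center, averaged over a circle of radius $0.2\ \mu$m about the center, and at the site between three rods. The last three columns compare our center/three-fold intensity ratio with the peak/three-fold ratios reported in Ref. [1]. The low-$NA$ measurements were made at $NA=0.28$.

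| $\lambda$ (nm) | $NA$ | Center | $0.2\ \mu$m | Three-fold | Eq. (27) | Simulated [1] | Measured |
|---|---|---|---|---|---|---|---|
| 488 | 0.3 | 0.92 | 0.61 | −0.52 | 1.76 | 1.69 | 1.58 |
| 670 | 0.3 | 0.40 | 0.27 | −0.23 | 1.53 | 1.51 | 1.60 |
| 488 | 0.7 | 0.48 | 0.66 | −0.41 | 1.07 | 1.08 | 1.15 |
| 670 | 0.7 | 0.58 | 0.63 | −0.55 | 1.16 | 1.14 | 1.28 |

Equation (27) follows the simulated ratios to about 4%. Like the simulations, it underestimates the measured contrast at high $NA$. At $NA=0.3$ the intensity falls away from the rod center. At $NA=0.7$ there is a pronounced ring for 488 nm and a weak one for 670 nm, as observed.

This comparison is a consistency check. We have not evaluated the constant in Eq. (23), and the boundary conditions of the two calculations differ.

### C. Importance of the tip field

By Eq. (22), $\chi({\bf G})$ samples the tip field only at collected wavevectors and at their translates by $\pm{\bf G}$. Structure on the scale of the aperture radius $a$ matters only for harmonics with $(G+\kappa)a\gtrsim1$.

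The Bethe-Bouwkamp field is even in $\boldsymbol\rho$. At fixed $G$ and $\kappa$, its normalized transfer function therefore differs from the point-tip value by $O(a^2)$. Equation (26) shows that polarization enters only at relative order $\kappa^2/\bar\epsilon$. These two facts account for the third finding of Sec. II.

### D. Significance of photonic crystal optical modes

Our derivation also shows that, within the error of Eq. (23), the image equals

$$
\int d^2q\sum_m|\langle h_m,e_{\bf R}\rangle|^2 .
$$

At each ${\bf q}$ the sum runs over the modes with the largest propagation constants, two for each collected wavevector. This follows because $\Phi_hP\Phi_h^\dagger=K_0+K_1+O({\cal E})$ for $\Delta\ge C_0\delta$, while ${\cal E}\ge c$ elsewhere and all terms there are $O({\cal E})$. It makes precise the conclusion of Ref. [1] that the images probe the mode density.

The collected modes play the role of a Fermi sea with Fermi wavevector $\kappa$. The cusp of $\chi$ at $G=2\kappa$ is the analog of the Kohn anomaly, and the rings are the corresponding Friedel oscillations [16].

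In Ref. [1] the rings were attributed to modes concentrated in the rods. Equation (23) shows that confinement is not needed. The shape of the modulation in a sufficiently thick sample has a finite limit as $\Delta\epsilon\to0$, and the rings in Table I belong to that limit.

### E. Recovery of the dielectric profile

For a point tip and $\kappa^2<\bar\epsilon/2$, the transfer function has no zeros. We have $F(G/2\kappa)\ge\min(1,2\kappa^2/G^2)$, and Eq. (23) gives $\bar I=I_0+O(\delta\tau^{1/2})$. At fixed $\kappa>0$, Eqs. (23) and (26) then yield

$$
\left|v_{\bf G}-\frac{I_0}{\chi({\bf G})}\,\frac{I_{\bf G}}{\bar I}\right|\le C\,(1+G^2)\,\delta\Big(\delta+\frac1L\Big)^{1/2},
\tag{28}
$$

with $C$ depending on $\kappa$.

One intensity image thus gives each Fourier component of the dielectric modulation in absolute units. The tip brightness, the optical phase, and the thickness need not be known. There is no diffraction cutoff, and errors are amplified only as $G^2$. For a real tip, this behavior extends to $G$ of order $1/a$.

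### F. Limits of the linear law

Finally, we show that the exponent $3/2$ is optimal. Take a point tip, a vector ${\bf G}$ with $G/2\le\kappa_{max}$ and $G^2<2\bar\epsilon$, and a profile with $|v_{\bf G}|\ge c\delta$.

The exact coefficient $I_{\bf G}$ is an integral over the collected wavevectors. The integrand at ${\bf k}$ follows from Eqs. (10) and (11) with $Q$ replaced by $Q_{\bf k}$. Let $d_{\bf k}$ be the smallest value of $|k'^2-k^2|$ over the other retained wavevectors. Then $Q_{\bf k}$ is within $C\delta/d_{\bf k}$ of a conserved projector when $d_{\bf k}\ge C_0\delta$. The unperturbed kernel is diagonal and does not contribute to $I_{\bf G}$. The integrand is therefore at most $C\min(1,\delta/d_{\bf k})+C\delta$, for every $L$.

On a circle of radius $\kappa$ near $G/2$, $d_{\bf k}$ is bounded below by the minimum of finitely many functions $|G'^2+2\kappa G'\cos\varphi|$. The arcs on which $d_{\bf k}<w$ have total length at most $Cw^{1/2}$. Integrating around the circle gives

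$$
|\partial I_{\bf G}/\partial\kappa|\le C\delta^{1/2}.
\tag{29}
$$

In contrast, Eq. (24) shows that $\chi$ increases by at least $c\mu^{1/2}$ between $\kappa=G/2-\mu$ and $\kappa=G/2$. The errors of the linear law at these two apertures must differ by at least $c\delta\mu^{1/2}-C\delta^{1/2}\mu$. Choosing $\mu$ to be a small multiple of $\delta$, we find that one of the two errors is at least $c\delta^{3/2}$.

For $L\ge1/\delta$, Eq. (23) is therefore the best possible bound uniform in $NA$, up to the value of the constant.

## V. CONCLUSIONS

An analytic theory has been developed for transmission NSOM of a thick 2D photonic crystal. When the contrast is weak, the image is a linear filter of the dielectric profile, even though the transmitted field is multiply scattered. The reason is that Bragg scattering nearly conserves the magnitude of the transverse wavevector, which is the only quantity that a circular aperture selects. We have obtained the vector transfer function, an error bound that is uniform in thickness and sharp for thick samples, and an explicit inversion formula. The theory accounts for the contrast, the rings, and the insensitivity to tip and thickness found for nanochannel glass.

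The proof applies to small contrast, a prescribed aperture field at the surface, and a nonreflecting exit face reached only by nongrazing modes. It does not cover a finite tip/sample gap, polarization-dependent reflection at the exit, or the high-contrast and thin samples also simulated in Ref. [1]. Those cases still require numerical calculation. For a thick, weakly modulated sample with an index-matched exit, Eq. (28) makes transmission NSOM a quantitative measurement of the dielectric profile.
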